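\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\V{\mathbf{V}}
\newcommand\B{\mathcal{B}}
\newcommand\D{\mathcal{D}}
\newcommand\K{\mathcal{K}}
\newcommand\Q{\mathcal{Q}}
\newcommand\Phase{\mathcal{P}}
\newcommand\Poly{\operatorname{Poly}}
\newcommand\be{\mathbf{e}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[The inverse theorem over finite fields]{A short proof of the inverse theorem for the Gowers norms over finite fields}
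\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inverse theorem of Tao and Ziegler states that a bounded function on $\F_p^n$ with large $U^d$ norm correlates with a phase polynomial of degree at most $d-1$. We give a short proof that works in every characteristic. It is an induction on $d$, carried out on an ultraproduct, and it takes for granted only the basic properties of Loeb measure and of the Gowers norms, and the spectral theorem for compact operators. It uses no structure theorem from ergodic theory or nilspace theory, no Freiman-type theorem, and no theorem relating bias to rank. Like the original proof, it gives no explicit bounds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The combinatorial inverse theorem}

Fix a prime $p$ and write $\F:=\F_p$. All vector spaces below are over $\F$. For a function $f$ on a vector space $V$ and $h\in V$, put $T_hf(x):=f(x+h)$. We write $\Delta_hf:=(T_hf)\overline f$ if $f$ is complex-valued, and $\partial_hf:=T_hf-f$ if $f$ takes values in an additive group. We also put $e(\theta):=e^{2\pi i\theta}$, and $e_\F(t):=e(t/p)$ for $t\in\F$.

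\begin{definition}[Phase polynomials and Gowers norms]
Let $V$ be a finite vector space. A function $\phi:V\to\C$ is a \emph{phase polynomial of degree at most $k$} if $\Delta_{h_1}\cdots\Delta_{h_{k+1}}\phi=1$ for all $h_1,\dots,h_{k+1}\in V$. Such functions take values in the unit circle $S^1$ and form a group $\Phase_k(V)$. For $f:V\to\C$ and $d\geq1$ we set
\begin{align*}
\|f\|_{U^d}^{2^d}&:=\E_{x,h_1,\dots,h_d\in V}\,\Delta_{h_1}\cdots\Delta_{h_d}f(x),\\
\|f\|_{u^d}&:=\max_{\phi\in\Phase_{d-1}(V)}|\E_{x\in V}f(x)\overline{\phi(x)}|.
\end{align*}
\end{definition}

Our purpose is to give a short proof of the following result.

\begin{theorem}[Inverse theorem for the Gowers norms]\label{main}
For every $d\geq1$ and $\delta>0$ there is $\eps=\eps(p,d,\delta)>0$ with the following property. If $V$ is a finite vector space and $f:V\to\C$ satisfies $|f|\leq1$ and $\|f\|_{U^d}\geq\delta$, then $\|f\|_{u^d}\geq\eps$.
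\end{theorem}

The case $p\geq d$ is the main theorem of Tao and Ziegler \cite{tz}. In that range one may take $\phi=e_\F(P)$ for an ordinary polynomial $P$; see Remark \ref{classical}. For $p<d$ they obtained a weaker conclusion, with $u^{C(d)}$ in place of $u^d$, and they proved the full statement later in \cite{tz-low}.

\begin{remark}[Earlier proofs]
Three routes to the theorem are known. The ergodic route of \cite{tz} rests on the structure theorem of Bergelson, Tao and Ziegler \cite{btz}, which builds on Host--Kra theory \cite{hk}. It was recently extended to groups of bounded exponent by Jamneshan, Shalom and Tao \cite{jst}. The nilspace route is due to Szegedy \cite{sz-fin} for $p\geq d$, and to Candela, Gonz\'alez-S\'anchez and Szegedy \cite{cgs} in general. It starts from a general inverse theorem in terms of compact nilspaces \cite{acs,sz-hofa,cs}. The combinatorial route, for $p\geq d$, is due to Gowers and Mili\'cevi\'c \cite{gm} and was much shortened by Mili\'cevi\'c \cite{mil}, who obtains quasipolynomial bounds. His proof uses an abstract Balog--Szemer\'edi--Gowers theorem, the comparison of partition rank with analytic rank, and an extension theory for maps on multilinear varieties. For $d=4$ see also \cite{peluse,gp}.

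Our argument is closest to the nilspace route and shares its overall plan. The saving comes from never constructing a compact nilspace. The induction hypothesis gives a quick spectral construction of the next layer of structure. That layer turns out at once to be $\F$-valued, after which linear algebra and majority votes suffice.
\end{remark}

The inductive step has four parts, all proved below:
\begin{itemize}
\item a spectral argument, which produces a function whose derivatives are all of lower order (Proposition \ref{spectral});
\item an equidistribution statement for ``towers'' of such functions (Proposition \ref{equi});
\item a majority vote, which places the new function on top of a finite tower (Proposition \ref{finite}); and
\item a parametrisation of finite towers by integer polynomials (Proposition \ref{param}).
\end{itemize}
The sources of the individual ideas are given at the start of each section.

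\subsection{The inverse theorem in the limit}

Let $V_\nu=\F^{n_\nu}$, $\nu=1,2,\dots$, be finite vector spaces, and let $\V$ be their ultraproduct along a non-principal ultrafilter. Limits in $\nu$ are taken along this ultrafilter. A \emph{limit function} on $\V^r$ is a function $(x_\nu)\mapsto\lim f_\nu(x_\nu)$, where the $f_\nu$ are functions on $V_\nu^r$ that are either uniformly bounded and complex-valued, or $\F$-valued. Each $\V^r$ carries a complete probability measure, the Loeb measure, with the following standard properties (see \cite{es}).
\begin{itemize}
\item Limit functions are measurable, and $\int\lim f_\nu=\lim\E f_\nu$ in the complex case. Every bounded or $\F$-valued measurable function agrees almost everywhere with a limit function.
\item (Fubini) If $F$ is integrable on $\V^{r+s}$, then almost all of its sections are integrable, and both iterated integrals exist and equal $\int F$.
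\item Translations preserve measure, as do the maps $\V^r\to\V^s$ given by matrices over $\F$ of rank $s$.
\end{itemize}
All $\sigma$-algebras are understood to contain the null sets.

Let $\Phase_k(\V^r)$ be the group of limits of functions in $\Phase_k(V_\nu^r)$, and let $\B_k(\V^r)$ be the $\sigma$-algebra it generates. This $\sigma$-algebra is translation invariant, and $\Phase_k(\V^r)$ spans a dense subspace of its $L^2$ space. We write $\B_k:=\B_k(\V)$. The Gowers seminorms on $\V$ are defined as before, with integrals in place of averages.

\begin{theorem}[Limit inverse theorem]\label{limit}
Let $k\geq0$ and $f\in L^\infty(\V)$. Then $\|f\|_{U^{k+1}}>0$ if and only if $\E(f|\B_k)\neq0$.
\end{theorem}

The ``if'' direction follows from the standard bound $\|f\|_{u^{k+1}}\leq\|f\|_{U^{k+1}}$ on finite spaces. We prove the converse by induction. \emph{In Sections \ref{char-sec}--\ref{poly-sec} we fix $k\geq1$ and assume Theorem \ref{limit} for all smaller values.} Whatever we prove for $k$ then holds for $1,\dots,k-1$ as well.

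\section{Notation and elementary identities}\label{not-sec}

For $q:\{0,1\}^m\to X$ and $g:X\to\F$ we write
$$g[q]:=\sum_{\omega\in\{0,1\}^m}(-1)^{|\omega|}g(q(\omega)),\qquad|\omega|:=\omega_1+\dots+\omega_m.$$
An \emph{$m$-cube} $c=(x;h)$ in an abelian group is a map $\omega\mapsto x+\omega\cdot h$ on $\{0,1\}^m$, with \emph{directions} $h=(h_1,\dots,h_m)$. Thus $g[x;h]=\prod_s(1-T_{h_s})g(x)$. Given further directions $h'=(h_1',\dots,h_m')$, define
\begin{align*}
c_s&:=(x+h_s';\,h_1',\dots,h_{s-1}',h_s-h_s',h_{s+1},\dots,h_m),\\
c^\omega&:=(x+\omega\cdot h;\,h_1'-\omega_1h_1,\dots,h_m'-\omega_mh_m).
\end{align*}
The vertices of these cubes are among those of the $2m$-cube $(x;h,h')$. We have
\begin{align}
g[x;h]-g[x;h']&=\sum_{s=1}^mg[c_s],\label{tele}\\
g[x;h]&=\sum_{\omega\in\{0,1\}^m}(-1)^{|\omega|}g[c^\omega].\label{tri}
\end{align}
The first sum telescopes. The second identity comes from multiplying out $1-T_{h_s}=(1-T_{h_s'})-(T_{h_s}-T_{h_s'})$ over $s$.

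For $w\in\F^N$, let $\tilde w\in\{0,\dots,p-1\}^N$ be its representative in $\Z^N$. A cube $c$ in $\F^N$ is \emph{unwrapped} if its vertexwise lift $\tilde c$ is a cube in $\Z^N$. Let $\Poly_j(\F^N)$ be the span of the monomials $w^\alpha$ with $|\alpha|\leq j$. If $g\in\Poly_j(\F^N)$, then $g[c]=0$ for all $(j+1)$-cubes $c$. Conversely,
\begin{equation}\label{newton}
g[c]=0\text{ for all unwrapped $(j+1)$-cubes }c\ \Longrightarrow\ g\in\Poly_j(\F^N).
\end{equation}
Indeed, in Newton's formula $g(w)=\sum_{\alpha\in\{0,\dots,p-1\}^N}\partial^\alpha g(0)\prod_l\binom{w_l}{\alpha_l}$ the terms with $|\alpha|>j$ then vanish.

If $\theta\in L^\infty(\V^r)$, then $k$ applications of Cauchy--Schwarz give
\begin{equation}\label{cs}
\Big|\int\theta\Big|^{2^k}\leq\int_{\V^k}\int_{\V^r}\Delta^{(1)}_{u_1}\cdots\Delta^{(k)}_{u_k}\theta\ du,
\end{equation}
where each $\Delta^{(s)}$ acts in any one of the $r$ variables, with repetitions allowed. We also use the identity $\|f\|_{U^{k+1}}^{2^{k+1}}=\int\|\Delta_hf\|_{U^k}^{2^k}\,dh$ and the Gowers--Cauchy--Schwarz inequality \cite{gowers}
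$$\Big|\int\prod_{\omega\in\{0,1\}^k}\mathcal C^{|\omega|}f_\omega(x+\omega\cdot h)\,dx\,dh\Big|\leq\prod_\omega\|f_\omega\|_{U^k},$$
where $\mathcal C$ is complex conjugation. All three pass from the $V_\nu$ to $\V$ by taking limits.

Finally, averaging preserves measurability. If $F$ is bounded and measurable, and $F(\cdot,y)$ is measurable for a $\sigma$-algebra $\D$ for almost every $y$, then so is $\int F(\cdot,y)\,dy$, since by Fubini it is orthogonal to $L^2(\D)^\perp$.

\section{Higher order characters}\label{char-sec}

Higher order characters, and the idea of finding them as eigenfunctions, are due to Szegedy \cite{sz-alg,sz-hofa}. Proposition \ref{spectral} is a form of his decomposition into rank one modules. Its proof compares two directions in a cube, in the spirit of the commutativity argument of Host and Kra \cite{hk}. Lemma \ref{bias} uses the averaging trick of Bogdanov and Viola \cite{bv}. In this section $\B:=\B_{k-1}$.

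\begin{definition}[Characters]
A \emph{character of order $k$} is a measurable $\phi:\V\to S^1$ such that $\Delta_h\phi$ is $\B$-measurable for every $h\in\V$. These form a group $\Gamma_k$, which contains $\Phase_k(\V)$ and all $\B$-measurable functions into $S^1$. Let $G_k$ be the vector space of those $g:\V\to\F$ with $e_\F(g)\in\Gamma_k$.
\end{definition}

\begin{proposition}[Correlation with a character]\label{spectral}
If $f\in L^\infty(\V)$ and $\|f\|_{U^{k+1}}>0$, then $\langle f,b\phi\rangle\neq0$ for some $\phi\in\Gamma_k$ and $b\in L^\infty(\B)$.
\end{proposition}

\begin{proof}
A kernel $K\in L^\infty(\V^2)$ acts on $L^2(\V)$ by $Kf(y)=\int K(y,x)f(x)\,dx$. By Bessel's inequality this operator is Hilbert--Schmidt, hence compact. Let $\K$ be the space of kernels for which $x\mapsto K(x+h,x)$ is $\B$-measurable for almost every $h$. It is closed under adjoints, and under composition because
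$$(KL)(x+h,x)=\int K(x+h,x+t)L(x+t,x)\,dt.$$
It is also closed under left multiplication by the operators $bT_h$ with $b\in L^\infty(\B)$ and $h\in\V$.

Call a finite-dimensional space of bounded functions, with orthonormal basis $\psi_1,\dots,\psi_r$, \emph{admissible} if its projection kernel $\Pi(y,x):=\sum_i\psi_i(y)\overline{\psi_i(x)}$ lies in $\K$. If $K\in\K$ is Hermitian, then each eigenspace with eigenvalue $\lambda\neq0$ is admissible. To see this, note that $\lambda$ is isolated in the spectrum, so there are polynomials $R_n$ with $R_n(K)\to\Pi$ in operator norm. Applying these operators to each column $K(\cdot,x)$, we find that the kernels $R_n(K)K\in\K$ converge in $L^2(\V^2)$ to $\Pi K=\lambda\Pi$. Hence $\Pi\in\K$.

\emph{Step 1: some admissible space is not orthogonal to $f$.} We may assume that $f=\lim f_\nu$. For each $h\in V_\nu$ choose $\chi_h\in\Phase_{k-1}(V_\nu)$ with $\langle\chi_h,\Delta_hf_\nu\rangle=\|\Delta_hf_\nu\|_{u^k}$, and put $K_\nu(x+h,x):=\chi_h(x)$. Then $K:=\lim K_\nu$ lies in $\K$, and
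$$\langle Kf,f\rangle=\int\lim\|\Delta_{h_\nu}f_\nu\|_{u^k}\,dh.$$
By the induction hypothesis the integrand is positive wherever $\|\Delta_hf\|_{U^k}>0$. So $\langle Kf,f\rangle>0$, and $f$ is not orthogonal to some eigenspace of $K+K^*$ with non-zero eigenvalue.

\emph{Step 2: a smallest such space is a line.} Take an admissible space of least dimension $r$ that is not orthogonal to $f$, with $\psi_i$ and $\Pi$ as above. The real and imaginary parts of each operator $\Pi bT_h\Pi\in\K$ act on it as scalars. Otherwise, after adding a large multiple of $\Pi$, their eigenspaces would split it into smaller admissible spaces. Since $b$ is arbitrary, for every $h$ we get
\begin{equation}\label{scalar}
\E(\psi_i\overline{T_h\psi_j}|\B)=0,\qquad\E(\Delta_h\psi_i|\B)=\E(\Delta_h\psi_j|\B)\qquad(i\neq j).
\end{equation}
Thus $r\,\E(\Delta_h\psi_1|\B)(x)=\Pi(x+h,x)$ for almost every $h$. As $\Pi\neq0$, it follows that $\|\psi_1\|_{U^{k+1}}>0$.

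Suppose that $r\geq2$, and consider
$$\Lambda:=\int\prod_{\omega\in\{0,1\}^{k+1}}\mathcal C^{|\omega|}\psi_{1+\omega_1}(x+\omega\cdot h)\,dx\,dh.$$
By \eqref{scalar} and the induction hypothesis, both $\psi_1\overline{T_h\psi_2}$ and $\Delta_h\psi_1-\Delta_h\psi_2$ have zero $U^k$ seminorm. Pairing the vertices along the first direction gives $\Lambda=\int\|\psi_1\overline{T_h\psi_2}\|_{U^k}^{2^k}\,dh=0$. If we pair them along the second direction instead, then Gowers--Cauchy--Schwarz lets us replace each $\Delta_{h_2}\psi_2$ by $\Delta_{h_2}\psi_1$. This gives $\Lambda=\|\psi_1\|_{U^{k+1}}^{2^{k+1}}>0$, a contradiction. So $r=1$.

\emph{Step 3: normalisation.} The function $\psi:=\psi_1$ satisfies $\langle f,\psi\rangle\neq0$, and $\Delta_h\psi$ is $\B$-measurable for all $h$ in a set $H$ of full measure. Averaging $|\Delta_h\psi|$ over $h$ shows that $Z:=\{\psi\neq0\}$ lies in $\B$. By Fubini we can greedily choose $h_1,h_2,\ldots\in H$ so that the sets $Z-h_i$ cover almost all of $\V$. Put $\phi(x):=\psi(x+h_i)/|\psi(x+h_i)|$, where $i$ is least with $x+h_i\in Z$. Then $b:=\psi\overline\phi$ is $\B$-measurable. So is $\Delta_h\phi$ whenever all the $h+h_i-h_j$ lie in $H$, which holds for almost every $h$. Every element of $\V$ is a sum of two such $h$, and $\Delta_{h+h'}\phi=\Delta_h\phi\cdot T_h\Delta_{h'}\phi$. Hence $\phi\in\Gamma_k$ and $\psi=b\phi$.
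\end{proof}

\begin{lemma}[Bias implies measurability]\label{bias}
Let $\phi\in\Gamma_k$.
\begin{itemize}
\item[(i)] On $\V^{k+2}$, the function $\Delta_{h_1}\cdots\Delta_{h_{k+1}}\phi(x)$ is measurable for the $\sigma$-algebra generated by the functions $b(x+\omega\cdot h)$, with $b\in L^\infty(\B)$ and $\omega\in\{0,1\}^{k+1}$.
\item[(ii)] If $\|\phi\|_{U^k}>0$, then $\phi$ is $\B$-measurable. This applies in particular to all characters of order less than $k$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\theta:\V^r\to S^1$ has non-zero mean and every $\Delta_t\theta$, $t\in\V^r$, is $\D$-measurable, then so is $\theta$, because $\overline\theta\int\theta=\int\Delta_t\theta\,dt$.

For (i), let $\theta$ be the function in question. Its mean is $\|\phi\|_{U^{k+1}}^{2^{k+1}}$, which is positive because each $\Delta_h\phi$ is a non-zero $\B$-measurable function. Each $\Delta_t\theta$ is a product of derivatives of $\phi$ and $\overline\phi$ evaluated at the points $x+\omega\cdot h$, so the observation applies.

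For (ii), the induction hypothesis gives $\chi\in\Phase_{k-1}(\V)$ with $\int\phi\overline\chi\neq0$, and we take $\theta=\phi\overline\chi$. Characters of order less than $k$ lie in $\Gamma_{k-1}$, so they have positive $U^k$ seminorm, as in (i).
\end{proof}

\begin{lemma}[Relations between characters]\label{relations}
Let $W$ be a finite subset of $\{0,1,2,\dots\}^N$, and let $\phi_w\in\Gamma_k$ for $w\in W$. Suppose that
$$\int_{\V^{N+1}}\prod_{w\in W}\phi_w(x+w\cdot h)\,dx\,dh\neq0.$$
Then for each monomial $w^\alpha$ of degree at most $k$, the character $\psi:=\prod_w\phi_w^{w^\alpha}$ is $\B$-measurable.
\end{lemma}

\begin{proof}
Write $F_w(z;u):=\Delta_{u_1}\cdots\Delta_{u_k}\phi_w(z)$. Apply \eqref{cs}, differentiating $\alpha_l$ times in each $h_l$ and $k-|\alpha|$ times in $x$. This gives
\begin{equation}\label{diff}
\int\prod_wF_w(x+w\cdot h;\,n_{w,1}u_1,\dots,n_{w,k}u_k)\,dx\,dh\,du>0,
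\end{equation}
where the $n_{w,s}$ are non-negative integers with $\prod_sn_{w,s}=w^\alpha$. By telescoping, the factor indexed by $w$ is the product of the $w^\alpha$ terms $F_w(x+w\cdot h+t\cdot u;u)$ with $0\leq t_s<n_{w,s}$.

Introduce a further variable $y\in\V$. By Lemma \ref{bias}(i), the ratio $F_w(z;u)/F_w(y;u)$ is $\B_{k-1}(\V^{k+2})$-measurable. So the integrand in \eqref{diff} is $\Delta_{u_1}\cdots\Delta_{u_k}\psi(y)$ times a $\B_{k-1}(\V^{N+k+2})$-measurable function of $(x,h,u,y)$. Hence
$$\int\Delta_{u_1}\cdots\Delta_{u_k}\psi(y)\,\chi(x,h,u,y)\neq0$$
for some $\chi\in\Phase_{k-1}(\V^{N+k+2})$. Apply \eqref{cs} again, differentiating once in each $u_s$. This removes $\chi$ and every factor except $\psi(y+u_1+\dots+u_k)$, and leaves $\|\psi\|_{U^k}>0$. Now use Lemma \ref{bias}(ii).
\end{proof}

\begin{corollary}[Torsion]\label{torsion}
Every $\phi\in\Gamma_k$ equals $b\,e_\F(g)$ for some $g\in G_k$ and some $\B$-measurable $b:\V\to S^1$.
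\end{corollary}

\begin{proof}
We have $\overline{\phi(x)}\phi(x+ph)=1$. Lemma \ref{relations} with $W=\{0,p\}$ and $\alpha=1$ shows that $\phi^p$ is $\B$-measurable. Let $b$ be a $\B$-measurable $p$th root of $\phi^p$.
\end{proof}

\section{Towers}\label{tower-sec}

Towers play the part of the regular factors of Green and Tao \cite{gt}. Proposition \ref{finite} replaces the inverse limit theorem for nilspaces \cite{acs}. Its proof adapts the majority vote used in polynomiality testing \cite{akklr}, together with the decomposition \eqref{tri}, which is the ``tricube'' of nilspace theory.

\begin{definition}[Towers]\label{tower}
A \emph{tower} is a family of functions $g_i\in G_{j_i}$, each with a specified \emph{weight} $j_i\in\{1,\dots,k\}$, such that:
\begin{itemize}
\item[(a)] for each $j$, no non-trivial linear combination of the $g_i$ of weight $j$ is $\B_{j-1}$-measurable;
\item[(b)] for each $i$, the function $c\mapsto g_i[c]$ on $(j_i+1)$-cubes in $\V$ agrees almost everywhere with a function of finitely many $g_l\circ c$ with $j_l<j_i$.
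\end{itemize}
\end{definition}

Every finite subfamily of a tower lies in a finite subtower, and every countable subfamily in a countable one. We list a finite tower in order of weight and view it as a map $\pi=(g_1,\dots,g_a):\V\to\F^a$. Subscripts such as $\pi_{<i}$ denote initial segments of coordinates. By (b) we can fix functions $\rho_i$ with $g_i[c]=\rho_i(\pi_{<i}\circ c)$ for almost every $(j_i+1)$-cube $c$.

\begin{definition}[Patterns]
A \emph{pattern of height $i$} for $\pi$ is a map $\gamma:\F^N\to\F^i$ such that
\begin{equation}\label{pattern}
\gamma_l[c]=\rho_l(\gamma_{<l}\circ c)
\end{equation}
for all $l\leq i$ and all $(j_l+1)$-cubes $c$ in $\F^N$.
\end{definition}

Composing a pattern with any affine map $\F^M\to\F^N$ gives another pattern.

\begin{proposition}[Equidistribution]\label{equi}
Let $\pi$ be a finite tower and $1\leq i\leq a$. For every pattern $\gamma$ of height $i-1$ on $\F^N$, the functions $\eta$ for which $(\gamma,\eta)$ is a pattern form a (non-empty) coset of $\Poly_{j_i}(\F^N)$. If $A(w):=x+w\cdot h$ with $(x,h)\in\V^{N+1}$ random, then $\pi_{\leq i}\circ A$ is uniformly distributed on the patterns of height $i$ on $\F^N$.
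\end{proposition}

\begin{proof}
We induct on $i$, for all $N$ at once. Put $j:=j_i$ and $m:=j+1$. Call a map $\F^N\to\F^l$ \emph{attained} if it equals $\pi_{\leq l}\circ A$ with positive probability. Two extensions $\eta$ of one pattern differ by an element of $\Poly_j(\F^N)$. It therefore suffices to show that every attained $(\gamma,\eta)$ is a pattern, and that the law of $\pi_{\leq i}\circ A$ is invariant under adding elements of $\Poly_j(\F^N)$ to the last coordinate.

Let $(\gamma,\eta)$ be attained. Then $\eta[c]=\rho_i(\gamma\circ c)$ whenever $c$ has linearly independent directions, since $A\circ c$ is then a uniformly random cube. Now let $c=(w;v)$ be any $m$-cube. Extend $(\gamma,\eta)$ to an attained map on $\F^{N+m}$, and form the cubes $c^\omega$ using the $m$ new basis vectors $v'$. These cubes have independent directions, so \eqref{tri} gives
$$\eta[c]=\sum_\omega(-1)^{|\omega|}\rho_i(\gamma\circ c^\omega).$$
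Let $L:\F^{2m}\to\F^{N+m}$ be the affine map taking the standard $2m$-cube to $(w;v,v')$. By induction $\gamma\circ L$ is a pattern, hence attained, so $(\gamma\circ L,\eta')$ is attained for some $\eta'$. Apply \eqref{tri} to $\eta'$ and the standard $2m$-cube. Now all the cubes involved have independent directions, and we find that the sum above equals $\rho_i(\gamma\circ c)$. So $(\gamma,\eta)$ is a pattern.

For the invariance, suppose that a Fourier coefficient
$$\E\,e_\F\Big(\sum_{l\leq i}\sum_{w\in\F^N}n_{l,w}\,g_l(A(w))\Big)$$
of the law is non-zero. By Lemma \ref{relations} at order $j$, the function $\sum_l(\sum_wn_{l,w}w^\alpha)g_l$ is $\B_{j-1}$-measurable whenever $|\alpha|\leq j$. So are the $g_l$ of weight less than $j$, by Lemma \ref{bias}(ii). Hence (a) forces $\sum_wn_{i,w}w^\alpha=0$. Thus the Fourier transform of the law is supported on frequencies that annihilate $\Poly_j(\F^N)$ in the last coordinate, as required.
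\end{proof}

\begin{corollary}[Independent coefficients]\label{coeff}
Let $(g_i)$ be a countable tower and $(x;h)$ a random $N$-cube in $\V$. The \emph{coefficients}
$$a_{i,S}:=\Big(\prod_{s\in S}\partial_{h_s}\Big)g_i(x),\qquad S\subseteq\{1,\dots,N\},\quad|S|\leq j_i,$$
are independent and uniform in $\F$. For any subtower and any $S_0\subseteq\{1,\dots,N\}$, the coefficients of the subtower with $S\subseteq S_0$ almost surely determine, and are determined by, its values on the cube $(x;(h_s)_{s\in S_0})$.
\end{corollary}

\begin{proof}
Adding $\sum_{|S|\leq j_i}\lambda_S\prod_{s\in S}w_s$ to $g_i\circ A$ adds $\lambda_S$ to $a_{i,S}$, so Proposition \ref{equi} gives the first claim. The values of $g_i$ on a cube carry the same information as its iterated differences for all $S$. By (b), the differences with $|S|>j_i$ are determined by the values of functions of lower weight. The second claim follows by induction on the weight.
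\end{proof}

\begin{proposition}[Finite dependence]\label{finite}
Suppose that $\B_{k-1}$ is generated by a tower with weights less than $k$, and let $g\in G_k$. After subtracting from $g$ a $\B_{k-1}$-measurable function, we can find a finite subtower $\pi$ such that $g[c]$ is almost everywhere a function of $\pi\circ c$ on $(k+1)$-cubes $c$.
\end{proposition}

\begin{proof}
Put $m:=k+1$ and $\eps:=1/(2^{m+3}m)$. By Lemma \ref{bias}(i), $g[c]$ is almost everywhere a Borel function of $\xi\circ c$ for some countable subtower $\xi$. So there are a finite subtower $\pi$ of $\xi$ and a function $\tau$ such that $g[c]=\tau(\pi\circ c)$ with probability at least $1-\eps$.

Take a random $2m$-cube $(x;h,h')$, and put $c:=(x;h)$ and $c':=(x;h')$. Let $z:=\xi(x)$, and let $t:=\pi(x)$, which is a part of $z$. Among the coefficients of the $2m$-cube with $S\neq\emptyset$, let
\begin{itemize}
\item $u$, $u'$, $u''$ be those of $\pi$ that involve only $h$, only $h'$, and both, respectively;
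\item $v$, $v'$ be those of the rest of $\xi$ that involve only $h$ and only $h'$, respectively.
\end{itemize}
By Corollary \ref{coeff}, the variables $z,u,u',u'',v,v'$ are independent, $\xi\circ c$ is equivalent to $(z,u,v)$, and $\pi\circ c$ is equivalent to $(t,u)$. We may therefore write
$$g[c]=R(z,u,v),\qquad g[c']=R(z,u',v'),\qquad\sum_{s=1}^m\tau(\pi\circ c_s)=\Theta(t,u,u',u'')$$
with $R$ Borel. Each $c_s$ is a uniformly random cube that is \emph{independent of $x$}. So \eqref{tele} shows that for almost every fixed $z$,
\begin{equation}\label{good}
\Prob\big(R(z,u,v)-R(z,u',v')\neq\Theta(t,u,u',u'')\big)\leq m\eps.
\end{equation}

For each value of $t$, fix one $z_t$ that extends $t$ and satisfies \eqref{good}. Let $y,y'$ be fresh independent copies of $v$, and put $R_0(\pi\circ c,y):=R(z_t,u,y)$. Compare \eqref{good} for $z$ and for $z_t$. For almost every fixed $z$, the two independent and identically distributed variables
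$$R(z,u,v)-R(z_t,u,y),\qquad R(z,u',v')-R(z_t,u',y')$$
agree with probability at least $1-2m\eps$. So they take a single value $\beta(z)$ with at least this probability, and $\beta$ is Borel. Since $(u',v')$ is independent of $(z,u,v)$, we obtain
$$\Prob\big(g[c^\omega]\neq\beta(\xi(c(\omega)))+R_0(\pi\circ c^\omega,y)\ \big|\ \xi\circ c\big)\leq2m\eps$$
almost surely for $\omega=0$, where $c^0=c'$. The same holds for every $\omega$: once $c$ is reflected so as to be based at $c(\omega)$, the pair $(c,c^\omega)$ has the same law as $(c,c')$.

By \eqref{tri}, conditionally on $\xi\circ c$ we therefore have
$$(g-\beta\circ\xi)[c]=\sum_\omega(-1)^{|\omega|}R_0(\pi\circ c^\omega,y)$$
with probability at least $3/4$. The left side is determined by $\xi\circ c$, so it is the most likely value of the right side. The right side is a function of $(t,u,u',u'',y)$, so its conditional law depends only on $(t,u)$. Hence $(g-\beta\circ\xi)[c]$ is a function of $\pi\circ c$.
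\end{proof}

\section{Parametrising a tower by polynomials}\label{poly-sec}

Lemma \ref{split} is a cocycle form of Szegedy's theorem that extensions of free nilspaces split \cite[Theorem 5]{sz-fin}, and we follow his idea of inducting on the order. Proposition \ref{param} corresponds to the structure theorem for $p$-homogeneous nilspaces in \cite{cgs}. We prove both directly.

Given weights $j_1,\dots,j_a\geq1$, let $Q_m$ be the group of maps $q:\{0,1\}^m\to\Z^a$ whose $i$th component is an integer polynomial of degree at most $j_i$, which we may take to be multilinear. Write $(q_0,q_1)$ for the map that equals $q_0$ on the face $\omega_m=0$ and $q_1$ on the face $\omega_m=1$. It lies in $Q_m$ exactly when $q_0$ has degrees at most $j_i$ and $q_1-q_0$ has degrees at most $j_i-1$.

\begin{definition}[Cocycles]
A \emph{cocycle of order $m$} on $\Z^a$ is a function $\rho:Q_m\to\F$ that is invariant under permutations of $\omega_1,\dots,\omega_m$ and satisfies
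$$\rho(q_0,q_1)+\rho(q_1,q_2)=\rho(q_0,q_2)$$
whenever $(q_0,q_1),(q_0,q_2)\in Q_m$. For $m=0$ there is no condition.
\end{definition}

A cocycle satisfies $\rho(q_0,q_0)=0$ and changes sign under each reflection $\omega_s\mapsto1-\omega_s$. For any $b:\Z^a\to\F$, the function $q\mapsto b[q]$ is a cocycle.

\begin{lemma}[Splitting]\label{split}
Every cocycle has the form $\rho(q)=b[q]$ for some $b:\Z^a\to\F$.
\end{lemma}

\begin{proof}
We induct on $m$, and for fixed $m$ on $a$. The cases $m=0$ and $a=0$ are trivial. Let $\be$ be the last basis vector of $\Z^a$, let $j:=\min(j_a,m)$, and let $F$ be the face $\omega_1=\dots=\omega_j=0$. Then $1_F\be\in Q_m$. Put
$$D(q):=\rho(q+1_F\be)-\rho(q).$$
Suppose that $q$ and $q'$ agree on the face $\omega_s=0$ for some $s\leq j$. By the cocycle equation, $\rho(q')-\rho(q)$ depends only on their restrictions to $\omega_s=1$, and adding $1_F\be$ does not alter these. So $D(q)=D(q')$. If $q$ and $q'$ agree merely on $F$, then each monomial of $q'-q$ is divisible by some $\omega_s$ with $s\leq j$. Changing one monomial at a time, we again get $D(q)=D(q')$.

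Thus $D(q)=\rho'(q|_F)$ for a function $\rho'$ on $Q_{m-j}$. Taking $q$ independent of $\omega_1,\dots,\omega_j$ shows that $\rho'$ is a cocycle. By induction $D(q)=b'[q|_F]$ for some $b'$. Choose $b:\Z^a\to\F$ with $b(t+\be)-b(t)=b'(t)$. Then the cocycle $\rho(q)-b[q]$ is unchanged when $1_F\be$ is added to $q$. By permuting and reflecting, the same holds for every face of codimension $j$. Each monomial of degree at most $j_a$ is a sum of indicators of such faces. So $\rho(q)-b[q]$ does not depend on the last component of $q$, and the induction on $a$ finishes the proof.
\end{proof}

\begin{proposition}[Parametrisation]\label{param}
Let $\pi=(g_1,\dots,g_a)$ be a finite tower. There is a map $\Phi:\Z^a\to\F^a$ of the form
$$\Phi_i(t)=(t_i\bmod p)+b_i(t_1,\dots,t_{i-1})$$
with the following properties.
\begin{itemize}
\item[(i)] If $q:\Z^N\to\Z^a$ is an integer polynomial map with $\deg q_i\leq j_i$ for all $i$, then $w\mapsto\Phi(q(\tilde w))$ is a pattern on $\F^N$.
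\item[(ii)] $\Phi$ is $p^s$-periodic in $t_i$ whenever $j_i+s(p-1)>k$.
\end{itemize}
\end{proposition}

\begin{proof}
First note that a map $\gamma$ satisfying \eqref{pattern} on unwrapped cubes is a pattern. Indeed, if $\gamma_{<i}$ is a pattern, extend it to a pattern $(\gamma_{<i},\eta)$ by Proposition \ref{equi}. Then $\gamma_i-\eta\in\Poly_{j_i}(\F^N)$ by \eqref{newton}, so $\gamma_{\leq i}$ is a pattern.

For $s\geq0$, let $\Q^s$ consist of the maps $q:\Z^N\to\Z^a$, for any $N$, whose $i$th component is an integer combination of terms $p^rM$, where $0\leq r\leq s$ and $M$ is a monomial of degree at most $j_i+r(p-1)$. Consider the two statements
\begin{itemize}
\item[$(C_s)$] $\Phi_l[q]=\rho_l(\Phi_{<l}\circ q)$ for every $l$ and every $q\in\Q^s$ in $j_l+1$ variables, restricted to $\{0,1\}^{j_l+1}$;
\item[$(P_s)$] $w\mapsto\Phi(q(\tilde w))$ is a pattern for every $q\in\Q^s$.
\end{itemize}
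Since $\Q^s$ is closed under integer affine substitutions, the first paragraph shows that $(C_s)$ implies $(P_s)$.

\emph{Step 1: construction of $\Phi$ satisfying $(C_0)$.} Suppose that $\Phi_{<i}$ has been constructed, so that $(C_0)$ and $(P_0)$ hold for the tower $\pi_{<i}$. We claim that $\rho(q):=\rho_i(\Phi_{<i}\circ q)$ is a cocycle of order $m:=j_i+1$ on $\Z^{i-1}$. Given $q\in\Q^0$ in $N$ variables, extend the pattern $\Phi_{<i}(q(\tilde w))$ by a function $\eta$. Then $\rho(q\circ\tilde c)=\eta[c]$ for all unwrapped $m$-cubes $c$ in $\F^N$. Taking $N=m$ gives the permutation invariance. Taking $N=m+1$ and
$$q=q_0+\omega_m(q_1-q_0)+\omega_{m+1}(q_2-q_0)$$
gives the cocycle equation. Lemma \ref{split} now provides $b_i$ with $\rho(q)=b_i[q]$. The term $t_i$ contributes nothing to $\Phi_i[q]$, because $j_i<m$. This proves $(C_0)$, and hence (i).

\emph{Step 2: $(P_s)$ implies $(C_{s+1})$.} Let $q\in\Q^{s+1}$ be restricted to $\{0,1\}^m$, and consider a non-constant term $p^{s+1}M$ of its $i$th component. By repeating a variable, we may assume that $M$ has degree exactly $j_i+(s+1)(p-1)\geq p$. For any $p$ of its factors we have, on $\{0,1\}^m$,
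$$p\,\omega_{l_1}\cdots\omega_{l_p}=\omega_{l_1}+\dots+\omega_{l_p}-\tilde z,\qquad z:=(\omega_{l_1}+\dots+\omega_{l_p})\bmod p.$$
Treating $\tilde z$ as a new variable turns the term into $p^s$ times a polynomial of degree at most $j_i+s(p-1)$. Doing this for all such terms, we obtain $q'\in\Q^s$ in $N$ variables and a cube $c$ in $\F^N$, in general not unwrapped, with $q=q'\circ\tilde c$ on $\{0,1\}^m$. Now \eqref{pattern}, for the pattern $\Phi(q'(\tilde w))$ and the cube $c$, is the equation required in $(C_{s+1})$. So $(C_s)$ holds for all $s$.

\emph{Step 3: periodicity.} Let $j_i+s(p-1)>k$ and $t\in\Z^a$, and let $\be_i$ be the $i$th basis vector. We show that $\Phi_l(t+p^s\be_i)=\Phi_l(t)$ by induction on $l$. Both $q(\omega):=t+p^s\omega_1\cdots\omega_{j_l+1}\be_i$ and the constant map $t$ lie in $\Q^s$, and by induction they have the same image under $\Phi_{<l}$ on $\{0,1\}^{j_l+1}$. So $(C_s)$ gives $\Phi_l[q]=0$, which is the claim.
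\end{proof}

\begin{corollary}[Towers are polynomial]\label{measurable}
Every function in a tower is $\B_k$-measurable.
\end{corollary}

\begin{proof}
We may assume that the tower is finite. Call it $\pi$, and take $\Phi$ as above. We construct integer polynomials $P_{i,\nu}$ on $\Z^{n_\nu}$, of degree at most $j_i$, such that
$$\pi(x)=\lim\Phi\big(P_{1,\nu}(\tilde x_\nu),\dots,P_{a,\nu}(\tilde x_\nu)\big)\quad\text{for almost every }x.$$
Suppose that the first $i-1$ coordinates have been dealt with, and put $g'(x):=\lim b_i(P_{<i,\nu}(\tilde x_\nu))$. By Proposition \ref{param}(i), with the remaining components of $q$ set to zero,
$$g'[c]=\rho_i(\pi_{<i}\circ c)=g_i[c]$$
for almost every $(j_i+1)$-cube $c$. By Lemma \ref{test}, $g_i-g'$ agrees almost everywhere with a limit of polynomials in $\Poly_{j_i}(V_\nu)$. Lifting their coefficients to $\Z$ gives the $P_{i,\nu}$.

Let $s_i\geq1$ be least with $j_i+s_i(p-1)>k$. By Proposition \ref{param}(ii), $\pi$ is almost everywhere a function of the $a$ functions $\lim e(P_{i,\nu}(\tilde x_\nu)/p^{s_i})$. By Lemma \ref{degree} these are phase polynomials of degree at most $j_i+(s_i-1)(p-1)\leq k$.
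\end{proof}

\begin{remark}
In the high characteristic case $p>k$, every $s_i$ equals $1$. Step 2 above is then used only once, and Lemma \ref{degree} is not needed.
\end{remark}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{limit}]
We prove by induction on $k$ that the theorem holds and that $\B_k$ is generated by a tower with weights at most $k$. For $k=0$ the $\sigma$-algebra $\B_0$ is trivial, $\|f\|_{U^1}=|\int f|$, and the empty tower will do.

Let $k\geq1$, and take a tower with weights less than $k$ that generates $\B_{k-1}$. Choose a basis of $G_k$ modulo the subspace of $\B_{k-1}$-measurable functions. By Proposition \ref{finite}, we can choose its representatives to satisfy Definition \ref{tower}(b). Adjoining them with weight $k$ gives a larger tower.

By Corollary \ref{measurable}, the $\sigma$-algebra generated by this tower is contained in $\B_k$. By Corollary \ref{torsion}, every element of $\Gamma_k$ is measurable for it. Since $\Phase_k(\V)\subseteq\Gamma_k$, the tower generates exactly $\B_k$, and all characters of order $k$ are $\B_k$-measurable. Proposition \ref{spectral} now shows that $\|f\|_{U^{k+1}}>0$ implies $\E(f|\B_k)\neq0$.
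\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the theorem fails, there are $f_\nu:V_\nu\to\C$ with $|f_\nu|\leq1$, $\|f_\nu\|_{U^d}\geq\delta$ and $\|f_\nu\|_{u^d}\to0$. Then $f:=\lim f_\nu$ has $\|f\|_{U^d}\geq\delta$ and is orthogonal to $\Phase_{d-1}(\V)$. So $\E(f|\B_{d-1})=0$, contradicting Theorem \ref{limit}.
\end{proof}

\appendix

\section{Two elementary facts about polynomials}

The first lemma is a form of the test in \cite{akklr}. The second is part of the description of non-classical polynomials in \cite{tz-low}.

\begin{lemma}[Self-correction]\label{test}
Let $m\geq1$ and $0\leq\eps<1/(2^mm)$. Suppose that $g:\F^n\to\F$ satisfies $g[c]=0$ for all but a proportion $\eps$ of the $m$-cubes $c$. Then $g$ agrees with an element of $\Poly_{m-1}(\F^n)$ outside a set of density at most $2\eps$.
\end{lemma}

\begin{proof}
Fix $x$ and choose $h,h'$ at random. Each $c_s$ in \eqref{tele} is uniformly distributed, so $g[x;h]=g[x;h']$ with probability at least $1-m\eps$. Hence $g[x;h]$ takes a single value $\beta(x)$ with probability at least $1-m\eps>1/2$. In particular $\beta$ vanishes outside a set of density at most $2\eps$. Given any cube $c$, the union bound provides $h'$ with $g[c^\omega]=\beta(c(\omega))$ for all $\omega$. Then \eqref{tri} gives $(g-\beta)[c]=0$. So $g-\beta\in\Poly_{m-1}(\F^n)$.
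\end{proof}

\begin{lemma}[Dividing by powers of $p$]\label{degree}
If $P$ is an integer polynomial of degree at most $j$ in $n$ variables and $s\geq1$, then $x\mapsto e(P(\tilde x)/p^s)$ lies in $\Phase_{j+(s-1)(p-1)}(\F^n)$.
\end{lemma}

\begin{proof}
On functions $\F\to\Z$, the operator $\partial:=\partial_1$ satisfies $(1+\partial)^p=1$. So $\partial^p=p\,\partial\,U(\partial)$ for an integer polynomial $U$. Also $\partial^{i+1}\tilde x^i$ is divisible by $p$. Hence $\partial^l\tilde x^i$ is divisible by $p^{r+1}$ when $l\geq i+1+r(p-1)$, and so its $p$-adic valuation is always at least $(l-i)/(p-1)$. Multiplying over the variables in each monomial, we see that $\partial^\alpha(P(\tilde x))$ has valuation at least $(|\alpha|-j)/(p-1)$. It is therefore divisible by $p^s$ when $|\alpha|>j+(s-1)(p-1)$. This suffices, because every $\partial_h$ is a sum of shifts of derivatives in coordinate directions.
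\end{proof}

\begin{remark}[High characteristic]\label{classical}
Let $\phi=e(P)$ be a phase polynomial of degree less than $p$, with $P:V\to\mathbb R/\Z$. Then $0=\partial_h^pP=U(\partial_h)\,p\,\partial_hP$, with $U$ as above. Since $U(0)=-1$ and $\partial_h$ acts nilpotently on $P$, we get $p\,\partial_hP=0$ for all $h$. So $\phi$ is a constant multiple of $e_\F(P')$ for an $\F$-valued polynomial $P'$ of the same degree. For $p\geq d$, Theorem \ref{main} thus gives correlation with $e_\F(P')$ for an ordinary polynomial $P'$ of degree at most $d-1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{akklr} N. Alon, T. Kaufman, M. Krivelevich, S. Litsyn, D. Ron, \emph{Testing Reed--Muller codes}, IEEE Trans. Inform. Theory \textbf{51} (2005), 4032--4039.

\bibitem{acs} O. Antol\'in Camarena, B. Szegedy, \emph{Nilspaces, nilmanifolds and their morphisms}, arXiv:1009.3825.

\bibitem{btz} V. Bergelson, T. Tao, T. Ziegler, \emph{An inverse theorem for the uniformity seminorms associated with the action of $\F_p^\infty$}, Geom. Funct. Anal. \textbf{19} (2010), 1539--1596.

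\bibitem{bv} A. Bogdanov, E. Viola, \emph{Pseudorandom bits for polynomials}, Proc. FOCS 2007, 41--51.

\bibitem{cgs} P. Candela, D. Gonz\'alez-S\'anchez, B. Szegedy, \emph{On higher-order Fourier analysis in characteristic $p$}, arXiv:2109.15281.

\bibitem{cs} P. Candela, B. Szegedy, \emph{Regularity and inverse theorems for uniformity norms on compact abelian groups and nilmanifolds}, J. Reine Angew. Math. \textbf{789} (2022), 1--42.

\bibitem{es} G. Elek, B. Szegedy, \emph{A measure-theoretic approach to the theory of dense hypergraphs}, Adv. Math. \textbf{231} (2012), 1731--1772.

\bibitem{gowers} W. T. Gowers, \emph{A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. \textbf{11} (2001), 465--588.

\bibitem{gm} W. T. Gowers, L. Mili\'cevi\'c, \emph{An inverse theorem for Freiman multi-homomorphisms}, arXiv:2002.11667.

\bibitem{gp} B. Green, S. Peluse, \emph{A polynomial inverse theorem for the $U^4(\mathbf F_p^n)$-norm}, arXiv:2612.13906.

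\bibitem{gt} B. Green, T. Tao, \emph{The distribution of polynomials over finite fields, with applications to the Gowers norms}, Contrib. Discrete Math. \textbf{4} (2009), no. 2, 1--36.

\bibitem{hk} B. Host, B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. \textbf{161} (2005), 397--488.

\bibitem{jst} A. Jamneshan, O. Shalom, T. Tao, \emph{Polynomial towers and inverse Gowers theory for bounded-exponent groups}, arXiv:2601.00961.

\bibitem{mil} L. Mili\'cevi\'c, \emph{A quasipolynomial inverse theorem for the $\mathsf U^k(\F_p^n)$ norm in the high characteristic}, arXiv:2609.33733.

\bibitem{peluse} S. Peluse, \emph{Another proof of the $U^4(\mathbf F_p^n)$-inverse theorem}, arXiv:2609.15788.

\bibitem{sz-alg} B. Szegedy, \emph{Higher order Fourier analysis as an algebraic theory I, II}, arXiv:0903.0897, arXiv:0911.1157.

\bibitem{sz-fin} B. Szegedy, \emph{Structure of finite nilspaces and inverse theorems for the Gowers norms in bounded exponent groups}, arXiv:1011.1057.

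\bibitem{sz-hofa} B. Szegedy, \emph{On higher order Fourier analysis}, arXiv:1203.2260.

\bibitem{tz} T. Tao, T. Ziegler, \emph{The inverse conjecture for the Gowers norm over finite fields via the correspondence principle}, Anal. PDE \textbf{3} (2010), 1--20.

\bibitem{tz-low} T. Tao, T. Ziegler, \emph{The inverse conjecture for the Gowers norm over finite fields in low characteristic}, Ann. Comb. \textbf{16} (2012), 121--188.

\end{thebibliography}

\end{document}
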